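\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of flexibility of isometric immersions]
{A short proof of flexibility of the isometric immersion system
in arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and Li showed that a short immersion into $\R^{d+k}$ of a
$d$-dimensional domain with a $\mathcal{C}^{r,\beta}$ metric is a uniform
limit of $\mathcal{C}^{1,\alpha}$ isometric immersions, whenever
$\alpha<\min\{\frac{r+\beta}{2},\frac{1}{1+d(d+1)/k}\}$. We give a short,
self-contained proof of this theorem. Our iterates are holomorphic on
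shrinking complex neighbourhoods of the domain, so they are never mollified
and no higher derivatives are tracked. They come from a single recursion
with geometric parameters, which is not divided into stages. The argument
treats all $d,k\geq 1$ at once. It needs no topological assumption on the
domain, and the short map need not be an immersion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

This paper gives a new proof of the {\em flexibility} theorem of Lewicka
and Li \cite{LL} for the system of {\em isometric immersions}:
\begin{equation}\label{II}
G_u\doteq(\nabla u)^T\nabla u=g\quad\mbox{ in }\;\bar\omega,
\qquad u:\bar\omega\to\R^{d+k},
\end{equation}
where $g$ is a Riemannian metric on the closure of $\omega\subset\R^d$.
A map $u$ is {\em short} if $G_u<g$ in the sense of quadratic forms. By the
theorem of Nash \cite{Nash} and Kuiper \cite{Kuiper}, short immersions are
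uniform limits of $\mathcal{C}^1$ solutions to (\ref{II}). Table
\ref{tab} lists some thresholds $\alpha_0$ such that this remains true
in $\mathcal{C}^{1,\alpha}$ for all $\alpha<\alpha_0$. Throughout,
$d_*=\frac{d(d+1)}{2}$.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c||c||}
\hline
codimension $k$ & exponent $\alpha_0$ & reference \\ \hline
$1$ & $1/(1+2d_*)$ & \cite{CDS} \\ \hline
$1$ & $1/(1+d^2-d)$ & \cite{CHI} \\ \hline
$1$ & $1/(2d-1)$ & \cite{In} \\ \hline
$d_*-d+1$ & $1$ & \cite{Lfull, CHIL, IL} \\ \hline
any & $1/(1+2d_*/k)$ & \cite{LL} \\ \hline
\end{tabular}
\vspace{2mm}
\caption{Flexibility exponents for (\ref{II}), with $d\geq 2$ and
$g\in\mathcal{C}^2$.}\label{tab}
\vspace{-4mm}
\end{table}

\noindent We prove the result in the last row, in the following form.

\begin{theorem}\label{th_main}
Let $d,k\geq1$, let $\omega\subset\R^d$ be open and bounded, and let
$g\in\mathcal{C}^{r,\beta}(\bar\omega,\R^{d\times d}_{\sym,>})$ with
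$r+\beta>0$. Assume that $u\in\mathcal{C}^1(\bar\omega,\R^{d+k})$ satisfies
$G_u<g$ in $\bar\omega$, and that:
\begin{equation}\label{range}
0<\alpha<\min\Big\{\frac{r+\beta}{2},\,\frac{1}{1+2d_*/k}\Big\}.
\end{equation}
Then for every $\epsilon>0$ there is
$\bar u\in\mathcal{C}^{1,\alpha}(\bar\omega,\R^{d+k})$ with:
$$\|\bar u-u\|_0\leq\epsilon\quad\mbox{ and }\quad
G_{\bar u}=g\quad\mbox{in }\;\bar\omega.$$
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{LL}, where in addition $\omega$
is diffeomorphic to a ball and $u$ is an immersion. The proof below quotes
no result from the theory of isometric immersions, not even the Nash-Kuiper
theorem. Its analytic tools are Cauchy's inequality, Weierstrass
approximation and interpolation between $\mathcal{C}^1$ and $\mathcal{C}^2$.

\subsection{The main technical contribution}\label{sub_main}

Call a map {\em analytic on} a compact set $Z\subset\CC^d$ if it is
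holomorphic in a neighbourhood of $Z$ and real at the real points of that
neighbourhood. Transposes and scalar products never involve complex
conjugation, so $G_u$ is analytic whenever $u$ is. A {\em framed immersion
on $Z$} is a pair $(u,E)$ of maps analytic on $Z$, with values in
$\CC^{d+k}$ and $\CC^{(d+k)\times k}$, such that near $Z$:
$$\det G_u\neq0,\qquad(\nabla u)^TE=0,\qquad E^TE=\Id_k.$$
The columns $E^1,\ldots,E^k$ of $E$ are the {\em normals}. For
$Z=\bar\omega$, this is just a real-analytic immersion with a real-analytic
orthonormal normal frame. Theorem \ref{th_main} splits into two statements,
of which the first is the main one.

\begin{theorem}\label{th_iter}\textup{[ITERATION]}
Let $\omega,g,\alpha$ be as in Theorem \ref{th_main}, and let $\epsilon>0$.
There exist $\tau>0$ and a constant matrix $H\in\R^{d\times d}_\sym$ with
$|H|\leq\epsilon$, having the following property. For every framed immersion
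$(u_0,E_0)$ on $\bar\omega$ such that:
$$\|g-H-G_{u_0}\|_0\leq\tau,$$
there is $\bar u\in\mathcal{C}^{1,\alpha}(\bar\omega,\R^{d+k})$ with
$\|\bar u-u_0\|_0\leq\epsilon$ and $G_{\bar u}=g$ in $\bar\omega$.
\end{theorem}

\begin{theorem}\label{th_pre}\textup{[PRE-STAGE]}
Let $\omega\subset\R^d$ be open and bounded. Let
$h\in\mathcal{C}^0(\bar\omega,\R^{d\times d}_{\sym,>})$ and
$u\in\mathcal{C}^1(\bar\omega,\R^{d+k})$ satisfy $G_u<h$ in $\bar\omega$.
Then for every $\tau>0$ there is a framed immersion $(u_0,E_0)$ on
$\bar\omega$ with $\|u_0-u\|_0\leq\tau$ and $\|h-G_{u_0}\|_0\leq\tau$.
\end{theorem}

\noindent To deduce Theorem \ref{th_main}, decrease $\epsilon$ so that
$G_u<g-\epsilon\,\Id_d$. Take $H$ and $\tau$ from Theorem \ref{th_iter},
with $\tau\leq\epsilon$, and apply Theorem \ref{th_pre} to $h=g-H$. Theorem
\ref{th_iter} then gives a solution $\bar u$ with
$\|\bar u-u\|_0\leq2\epsilon$, as required.

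\medskip

\noindent Three features make the proof of Theorem \ref{th_iter} short.

\smallskip

(i) {\em Cauchy's inequality replaces mollification.} A corrugation of
frequency $\lambda$ stays bounded up to distance $1/\lambda$ from the real
domain, and we estimate it there in the supremum norm. Later corrugations
have higher frequencies and are considered on smaller sets, where all the
derivative bounds they require follow from Cauchy's inequality.

\smallskip

(ii) {\em There are no stages.} The $q$-th corrugation has frequency
$\lambda_q=\lambda_0\sigma^q$ and slope $\delta_q=\delta_0\sigma^{-\theta q}$.
It uses the normal number $q$ modulo $k$ and the direction number $q$ modulo
$d_*$. Its normal was last bent $k$ steps earlier, so its main error has size
$\delta_q\delta_{q-k}\lambda_{q-k}/\lambda_q$. The next $d_*$ corrugations
absorb this error, one component each, provided it is small compared with
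$\delta_{q+d_*}^2$. This asks for $k(1-\theta)>2d_*\theta$, which is the
second bound in (\ref{range}).

\smallskip

(iii) {\em The corrugation has a closed form.} We accompany a normal
displacement $\phi$ by the tangential displacement $-\frac14\phi\nabla\phi$.
To leading order the metric then changes by
$\frac12(\nabla\phi\otimes\nabla\phi-\phi\nabla^2\phi)$, an expression that
obeys a simple product rule. All cubic terms are discarded together.

\subsection{Comparison with the literature}

The proof in \cite{LL} builds a stage out of $lcm(d_*,k)$ corrugations. It
mollifies the immersion at each stage and then propagates high order
derivative bounds on the immersion, its normal frame and its second
fundamental form. The pre-stage and the iteration of stages are quoted from
\cite{Lfull}, and the case $k=1$ from \cite{In}. A second route is due to
Inauen and Lewicka \cite{IL}, who transfer stages for the Monge-Amp\`ere
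system, in particular that of \cite{Lconv}, to (\ref{II}). Their framework
also covers curved targets and the better exponents of \cite{CHIL}, which
we do not address. It too rests on mollification and stages.

\medskip

\noindent Several of our ingredients come from earlier work. The cyclic use
of directions and normals, and the resulting exponent, are due to Lewicka
\cite{Lconv}; staggered cascades of corrugations appear in \cite{IL3}. Our
corrugation differs by one non-oscillating term from that of
\cite[Lemma 2.3]{LL}, which descends from \cite{Kuiper, Lconv, CHI}. Shifting
the metric by a small constant matrix, and updating the frame by projection,
are standard devices, both used in \cite{LL}. As in \cite{IL}, we regard the
change of metric as its von K\'arm\'an part plus a curvature term, and we
start the iteration with no quantitative bound on the initial map.

\medskip

\noindent Analyticity has also been used before. Borisov \cite{Bor65, Bor04}
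assumed an analytic metric in order to cope with the loss of derivatives (see
the account in \cite{DS}), and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}
removed that assumption by mollifying the iterates. We keep the iterates
analytic and approximate the metric by entire functions instead. Such
approximation on shrinking complex strips goes back to Moser \cite{Moser},
and Jacobowitz \cite{Jaco} applied it to isometric embeddings in high
codimension. Finally, Theorem \ref{th_pre} is a variant of the classical
$\mathcal{C}^1$ theory of Nash, Kuiper and Gromov \cite[\S2.4.9]{Gromov}. We
include a proof because it follows quickly from the same corrugation.

\subsection{Organization of the paper}

Section \ref{sec_prep} contains three lemmas, the last of which describes one
corrugation. Theorem \ref{th_iter} is proved in section \ref{sec_iter}. The
corrugation lemma is verified in section \ref{sec_appA}, and Theorem
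\ref{th_pre} in section \ref{sec_appB}.

\subsection{Notation}

We write $|\cdot|$ for the Hermitian (Frobenius) norm of any array,
$\langle x,y\rangle=x^Ty$, $x\otimes y=xy^T$ and
$\sym M=\frac12(M+M^T)$. The set $\R^{d\times d}_{\sym,>}$ consists of the
positive definite symmetric matrices. As in \cite{LL}, elements of
$\mathcal{C}^{r,\beta}(\bar\omega)$ are restrictions of
$\mathcal{C}^{r,\beta}(\R^d)$ functions. The supremum norm on $\bar\omega$ is
$\|\cdot\|_0$. For $u$ with invertible $G_u$ we set $T_u=(\nabla u)G_u^{-1}$,
so that $(\nabla u)^TT_u=\Id_d$.

\section{The preparatory statements}\label{sec_prep}

The first lemma is the classical approximation by Gaussian convolution.

\begin{lemma}\label{lem_gauss}
Let $g\in\mathcal{C}^{r,\beta}(\bar\omega,\R^{d\times d}_\sym)$ and
$s=\min\{r+\beta,2\}>0$. There are entire functions
$\{g^\lambda\}_{\lambda\geq1}$, with values in symmetric matrices and real on
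$\R^d$, such that:
$$|g^\lambda(z)-g(x)|\leq C\lambda^{-\min\{s,1\}},\qquad
|g^\lambda(z)-g^{\lambda'}(z)|\leq C(\lambda')^{-s},$$
whenever $x\in\bar\omega$, $z\in\CC^d$, $|z-x|\leq1/\lambda$ and
$1\leq\lambda'\leq\lambda$. Here $C$ depends only on $g$ and $d$.
\end{lemma}

\begin{proof}
Extend $g$ to a compactly supported symmetric matrix field in
$\mathcal{C}^{r,\beta}(\R^d)$, and put:
$$g^\lambda(z)=\int_{\R^d}K_\lambda(z-y)g(y)\,\mathrm{d}y,\qquad
K_\lambda(z)=\pi^{-d/2}\lambda^de^{-\lambda^2\langle z,z\rangle}.$$
Let $P_x$ be the Taylor polynomial of $g$ at $x$, of degree $0$ if $s\leq1$
and of degree $1$ otherwise. Then $|g(y)-P_x(y)|\leq C|y-x|^s$ on $\R^d$.
Convolution with $K_\lambda$ reproduces $P_x$ at real points by symmetry,
hence at all complex points. For $|z-x|\leq1/\lambda$ we have
$|K_\lambda(z-y)|\leq eK_\lambda(\mathrm{Re}\,z-y)$, and so:
$$|g^\lambda(z)-P_x(z)|\leq C\int_{\R^d}K_\lambda(\mathrm{Re}\,z-y)
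\big(|y-\mathrm{Re}\,z|+\lambda^{-1}\big)^s\,\mathrm{d}y\leq C\lambda^{-s}.$$
The same holds with $\lambda'$ in place of $\lambda$, and
$|P_x(z)-g(x)|\leq C/\lambda$. Both claims follow.
\end{proof}

\noindent Next, we record how to project a frame onto a new normal space.

\begin{lemma}\label{lem_frame}
Let $v$ and $E$ be analytic on $Z$, with $\det G_v\neq0$ and $E^TE=\Id_k$
near $Z$. Put $B=(\nabla v)^TE$ and $\hat E=E-T_vB$. Then:
\begin{equation}\label{gram}
(\nabla v)^T\hat E=0,\qquad\hat E^T\hat E=\Id_k-B^TG_v^{-1}B.
\end{equation}
If the eigenvalues of $\hat E^T\hat E$ have positive real parts on $Z$, and
$\tilde E=\hat E(\hat E^T\hat E)^{-1/2}$, then $(v,\tilde E)$ is a framed
immersion on $Z$.
\end{lemma}

\begin{proof}
Formulas (\ref{gram}) follow from $(\nabla v)^TT_v=\Id_d$,
$E^TT_v=B^TG_v^{-1}$ and $T_v^TT_v=G_v^{-1}$. On matrices with spectrum in the
open right half-plane, the principal branch of $M\mapsto M^{-1/2}$ is
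holomorphic, commutes with $M$, and preserves symmetry and reality. Hence
$\tilde E$ is analytic on $Z$ and $\tilde E^T\tilde E=\Id_k$.
\end{proof}

\noindent The third lemma adds $a^2\eta\otimes\eta$ to the induced metric,
by bending the $i$-th normal. The other normals move only to second order.
The proof is in section \ref{sec_appA}.

\begin{lemma}\label{lem_step}\textup{[STEP]}
For every $\gamma\geq1$ there is $A\geq1$, depending only on $\gamma,d,k$,
with the following property. Let $0<\delta\leq1/A$, $\lambda>0$,
$i\in\{1,\ldots,k\}$, and let $\eta\in\R^d$ be a unit vector. Let $(u,E)$ be a
framed immersion on a compact set $Z\subset\{|\mathrm{Im}\,z|\leq1/\lambda\}$,
and let $a$ be a scalar function analytic on $Z$. Assume that on $Z$:
\begin{align}
&|\nabla u|,\;|G_u^{-1}|,\;|E|\leq\gamma,\label{H1}\\
&|\nabla^2u|+|\nabla E|\leq\delta\lambda,\label{H2}\\
&|\nabla^ma|\leq2\delta\lambda^m\quad\mbox{ for }\;m=0,1,2.\label{H3}
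\end{align}
Then there is a framed immersion $(\tilde u,\tilde E)$ on $Z$ such that, at
each point of $Z$:
\begin{align}
&\lambda|\tilde u-u|+|\nabla\tilde u-\nabla u|+|\tilde E-E|\leq A\delta,
\qquad|\tilde E^j-E^j|\leq A\delta^2\quad\mbox{for }\;j\neq i,\label{C1}\\
&\big|G_{\tilde u}-G_u-a^2\eta\otimes\eta\big|\leq
A\Big(\frac{\delta|\nabla E^i|}{\lambda}
+\frac{|\nabla a|^2+|a||\nabla^2a|}{\lambda^2}+\delta^3\Big).\label{C2}
\end{align}
\end{lemma}

\section{The iteration and a proof of Theorem \ref{th_iter}}\label{sec_iter}

In Steps 1--5 below, constants $C$ depend only on $\omega,g,d,k$. They do not
depend on the counter $q$, on $(u_0,E_0)$, or on the parameters
$\sigma,\delta_0,\lambda_0$.

\medskip

\noindent{\bf Proof of Theorem \ref{th_iter}}

\smallskip

{\bf 1. (The parameters)} Let $s=\min\{r+\beta,2\}$. By (\ref{range}) we may
fix $\theta\in(\alpha,1)$ with:
\begin{equation}\label{theta}
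2\theta<s\quad\mbox{ and }\quad2d_*\theta<k(1-\theta).
\end{equation}
For $q\in\mathbb{Z}$, define:
$$\lambda_q=\lambda_0\sigma^q,\qquad\delta_q=\delta_0\sigma^{-\theta q},
\qquad\mu_q=\lambda_q\delta_q=\mu_0\sigma^{(1-\theta)q}.$$
The parameters are chosen in this order: $\sigma$ large; then $\delta_0$
small, depending on $\sigma$ and $\epsilon$; and finally $\lambda_0\geq1$
large, depending also on $(u_0,E_0)$. We always assume $\sigma^\theta\geq2$
and $\sigma^{1-\theta}\geq2$, so that $\sum_{p\geq1}\delta_p\leq\delta_0$ and
$\sum_{p\leq q}\mu_p\leq2\mu_q$.

Fix unit vectors $\eta_1,\ldots,\eta_{d_*}$ such that the matrices
$\eta_q\otimes\eta_q$ form a basis of $\R^{d\times d}_\sym$, for example the
normalized vectors $e_i+e_j$ with $i\leq j$. Let $L_1,\ldots,L_{d_*}$ be the
dual basis, extended complex linearly, and continue both sequences
periodically in $q$. For some $\kappa=\kappa(d)\in(0,1)$, every symmetric $M$
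and every $p$, we have:
\begin{equation}\label{dec}
M=\sum_{q=p+1}^{p+d_*}L_q(M)\,\eta_q\otimes\eta_q,\qquad
|L_q(M)|\leq\frac{|M|}{2d_*\kappa}.
\end{equation}
Let $A$ be the constant of Lemma \ref{lem_step} for
$\gamma=4\max_{\bar\omega}\max\{(\mathrm{tr}\,g)^{1/2},|g^{-1}|,k^{1/2}\}$.
We require $A\delta_0\leq\min\{1,\epsilon\}$, and set:
$$H=\sum_{q\geq1}\delta_q^2\,\eta_q\otimes\eta_q,\qquad
\tau=\frac\kappa2\,\delta_{d_*}^2,\qquad\mbox{so that }\;
|H|+\tau\leq\delta_0^2\leq\epsilon.$$

\medskip

{\bf 2. (The recursion)} Let $(u_0,E_0)$ be as in the theorem. For $q\geq0$
put $g_q=g^{\lambda_q}$, as in Lemma \ref{lem_gauss}, and:
$$\Omega_q=\big\{z\in\CC^d;\;\mathrm{dist}(z,\bar\omega)\leq1/\lambda_q\big\},
\qquad\|f\|_{(q)}=\sup_{\Omega_q}|f|.$$
If $p<q$, then $\Omega_p$ contains the ball of radius $1/(2\lambda_p)$ about
each point of $\Omega_q$. Hence, for $f$ analytic on $\Omega_p$, Cauchy's
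inequality gives:
\begin{equation}\label{cauchy}
\|\nabla^mf\|_{(q)}\leq C\lambda_p^m\|f\|_{(p)}\qquad
\mbox{for }\;0\leq p<q,\;\;m=1,2.
\end{equation}
Define $R_0=g_0-H-G_{u_0}$, and $R_p=0$ for $p<0$. Since
$\|G_{u_0}-g\|_0\leq\delta_0^2$, the quantities $|\nabla u_0|$,
$|G_{u_0}^{-1}|$, $|E_0|$ are below $\gamma/2$ on $\bar\omega$ when $\delta_0$
is small. By continuity and Lemma \ref{lem_gauss}, for all large $\lambda_0$
the pair $(u_0,E_0)$ is a framed immersion on $\Omega_0$, and there:
\begin{equation}\label{base}
|\nabla u_0|,\;|G_{u_0}^{-1}|,\;|E_0|\leq\frac\gamma2,\qquad
|\nabla^2u_0|+|\nabla E_0|\leq\mu_{1-k},\qquad
|R_0|\leq\kappa\delta_{d_*}^2.
\end{equation}

For $q\geq1$ we obtain $(u_q,E_q)$ by applying Lemma \ref{lem_step} to
$(u_{q-1},E_{q-1})$ on $Z=\Omega_q$, with $\delta=\delta_q$,
$\lambda=\lambda_q$, $\eta=\eta_q$, $i\equiv q\pmod k$, and with the
amplitude:
\begin{equation}\label{def_a}
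a_q=\big(\delta_q^2+L_q(R_{q-1}+\ldots+R_{q-d_*})\big)^{1/2}.
\end{equation}
We then record the new error:
\begin{equation}\label{def_R}
R_q=(g_q-g_{q-1})-\big(G_{u_q}-G_{u_{q-1}}-a_q^2\,\eta_q\otimes\eta_q\big).
\end{equation}
We claim that the lemma applies for every $q\geq1$, so that (\ref{C1}) holds
on $\Omega_q$ for the $q$-th step, and that:
\begin{equation}\label{ind}
\|R_q\|_{(q)}\leq\kappa\,\delta_{q+d_*}^2.
\end{equation}
At $q=0$, the bound (\ref{ind}) is part of (\ref{base}). In Steps 3--5 we fix
$q\geq1$ and assume the claim for all smaller indices.

\medskip

{\bf 3. (The immersion and its frame)} Summing (\ref{C1}) over the previous
steps gives:
$$\|\nabla u_{q-1}-\nabla u_0\|_{(q)}+\|E_{q-1}-E_0\|_{(q)}\leq A\delta_0.$$
Together with (\ref{base}), this implies (\ref{H1}) for small $\delta_0$.
Applying (\ref{cauchy}) to each increment, we get (\ref{H2}) for large
$\sigma$:
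$$\|\nabla^2u_{q-1}\|_{(q)}+\|\nabla E_{q-1}\|_{(q)}\leq
\mu_{1-k}+C\sum_{1\leq p<q}\mu_p\leq C\mu_{q-1}\leq\mu_q=\delta_q\lambda_q.$$
The normal with index $i\equiv q\pmod k$ obeys a better bound. The earlier
steps that bent it all have $p\leq q-k$. Every other step $p$ changed it by
at most $A\delta_p^2\leq A\delta_0\delta_p$. Therefore:
\begin{equation}\label{normal}
\|\nabla E_{q-1}^i\|_{(q)}\leq\mu_{1-k}+C\sum_{1\leq p\leq q-k}\mu_p
+C\delta_0\sum_{1\leq p<q}\mu_p
\leq C\mu_q\big(\sigma^{-k(1-\theta)}+\delta_0\big).
\end{equation}

\medskip

{\bf 4. (The amplitude)} Write $a_q=\delta_q(1+\rho)^{1/2}$, where
$\rho=\delta_q^{-2}\sum_pL_q(R_p)$ and the sum runs over
$q-d_*\leq p\leq q-1$. In this range $\delta_{p+d_*}\leq\delta_q$, so
(\ref{dec}) and (\ref{ind}) give $\|\rho\|_{(q)}\leq\frac12$. Thus $a_q$,
defined by the principal square root, is analytic on $\Omega_q$ and
$|a_q|\leq2\delta_q$ there. By (\ref{cauchy}), for $m=1,2$:
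$$\|\nabla^m\rho\|_{(q)}\leq
C\sum_p\lambda_p^m\Big(\frac{\delta_{p+d_*}}{\delta_q}\Big)^2
\leq C\sum_p\Big(\frac{\lambda_p\delta_{p+d_*}}{\delta_q}\Big)^m
\leq C\Big(\sigma^{\theta-1}\lambda_q\frac{\delta_{q+d_*}}{\delta_q}\Big)^m,$$
because $\lambda_p\delta_{p+d_*}$ increases with $p$ and is largest at
$p=q-1$. The chain rule now yields:
\begin{equation}\label{amp}
\|\nabla^ma_q\|_{(q)}\leq C\delta_q
\Big(\sigma^{\theta-1}\lambda_q\frac{\delta_{q+d_*}}{\delta_q}\Big)^m
\qquad\mbox{for }\;m=1,2.
\end{equation}
In particular (\ref{H3}) holds for large $\sigma$, and Lemma \ref{lem_step}
defines $(u_q,E_q)$.

\medskip

{\bf 5. (The new error)} Lemma \ref{lem_gauss} gives
$\|g_q-g_{q-1}\|_{(q)}\leq C\lambda_{q-1}^{-s}$. We insert (\ref{normal}),
(\ref{amp}) and $\delta_q^3\leq\delta_0\delta_q^2$ into (\ref{C2}), and
obtain:
$$\|R_q\|_{(q)}\leq C\Big(\delta_q^2\big(\sigma^{-k(1-\theta)}+\delta_0\big)
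+\sigma^{-2(1-\theta)}\delta_{q+d_*}^2+\lambda_{q-1}^{-s}\Big).$$
Here $\delta_q^2=\sigma^{2d_*\theta}\delta_{q+d_*}^2$, and
$\lambda_{q-1}^{-s}\delta_{q+d_*}^{-2}$ decreases with $q$ since
$2\theta<s$. Consequently:
$$\frac{\|R_q\|_{(q)}}{\delta_{q+d_*}^2}\leq
C\Big(\sigma^{2d_*\theta-k(1-\theta)}+\sigma^{-2(1-\theta)}
+\sigma^{2d_*\theta}\delta_0+\lambda_0^{-s}\delta_{1+d_*}^{-2}\Big).$$
The right hand side does not depend on $q$. By (\ref{theta}), its first two
terms are small for large $\sigma$. The third is then made small by the
choice of $\delta_0$, and the fourth by the choice of $\lambda_0$. This
proves (\ref{ind}) and closes the induction.

\medskip

{\bf 6. (The limit)} Constants may now depend on $\sigma$ and $\alpha$. Take
$\chi_q\in\mathcal{C}_c^\infty(\R^d,[0,1])$ equal to $1$ near $\bar\omega$,
supported in $\Omega_{q+1}\cap\R^d$, and with
$|\nabla^m\chi_q|\leq C\lambda_q^m$ for $m=1,2$. By (\ref{C1}) and
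(\ref{cauchy}), the maps $f_q=\chi_q(u_q-u_{q-1})$ satisfy
$|\nabla^mf_q|\leq C\delta_q\lambda_q^{m-1}$ on $\R^d$, for $m=0,1,2$. By
interpolation:
$$\|f_q\|_{\mathcal{C}^{1,\alpha}(\R^d)}\leq C\delta_q\lambda_q^\alpha
=C\delta_0\lambda_0^\alpha\,\sigma^{-(\theta-\alpha)q},$$
which is summable. Hence $\bar u=u_0+\sum_{q\geq1}f_q$ belongs to
$\mathcal{C}^{1,\alpha}(\bar\omega,\R^{d+k})$, the gradients $\nabla u_q$
converge to $\nabla\bar u$ on $\bar\omega$, and
$\|\bar u-u_0\|_0\leq A\delta_0\leq\epsilon$.

It remains to compute $G_{\bar u}$. All series below converge absolutely on
$\bar\omega$, by (\ref{ind}). Each $R_p$ enters (\ref{def_a}) exactly for
$q=p+1,\ldots,p+d_*$, so (\ref{dec}) gives:
$$\sum_{q\geq1}a_q^2\,\eta_q\otimes\eta_q=H+\sum_{p\geq0}R_p.$$
Summing (\ref{def_R}) over $q\geq1$ and using $g_q\to g$, we conclude that on
$\bar\omega$:
$$G_{\bar u}=G_{u_0}+(g-g_0)+\sum_{q\geq1}a_q^2\,\eta_q\otimes\eta_q
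-\sum_{q\geq1}R_q=G_{u_0}+g-g_0+H+R_0=g.$$
This proves Theorem \ref{th_iter}.\qed

\section{Appendix A: A proof of Lemma \ref{lem_step}}\label{sec_appA}

All estimates are pointwise on $Z$. The constants in $C$ and
$\mathcal{O}(\cdot)$ depend only on $\gamma,d,k$, and $\delta$ is small in
terms of these. The number $A$ is chosen at the end, so that it exceeds these
constants and $\delta\leq1/A$ ensures the required smallness.

\medskip

{\bf 1. (The corrugation)} With $\nu=E^i$ and $t=\lambda\langle z,\eta\rangle$,
define:
\begin{equation}\label{ansatz}
\tilde u=u+\phi\,\nu+T_uw,\qquad\mbox{where }\;
\phi=\frac{\sqrt2}{\lambda}\,a\sin t,\qquad w=-\frac14\,\phi\nabla\phi.
\end{equation}
Since $|\mathrm{Im}\,t|\leq1$, both $\sin t$ and $\cos t$ are bounded by $e$.
Hence (\ref{H1})--(\ref{H3}) give $|\nabla^m\phi|\leq C\delta\lambda^{m-1}$
for $m=0,1,2$, and:
$$\lambda|w|+|\nabla w|\leq C\delta^2,\qquad|T_u|\leq C,\qquad
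|\nabla T_u|\leq C\delta\lambda.$$
Differentiating (\ref{ansatz}), we find:
\begin{equation}\label{grad}
\nabla\tilde u=\nabla u+\nu\otimes\nabla\phi+S,\qquad
S=\phi\nabla\nu+T_u\nabla w+(\nabla T_u)w,
\end{equation}
where $(\nabla T_u)w$ has columns $(\partial_jT_u)w$. The first two terms of
$S$ are $\mathcal{O}(\delta^2)$ and the third is $\mathcal{O}(\delta^3)$. In
particular $\lambda|\tilde u-u|+|\nabla\tilde u-\nabla u|\leq C\delta$.

\medskip

{\bf 2. (The metric)} Put $Q(f)=\nabla f\otimes\nabla f-f\nabla^2f$. Using
(\ref{grad}) together with $(\nabla u)^T\nu=0$, $\langle\nu,\nu\rangle=1$ and
$(\nabla u)^TT_u=\Id_d$, we obtain:
\begin{equation*}
\begin{split}
G_{\tilde u}-G_u&=\nabla\phi\otimes\nabla\phi+2\,\sym\nabla w
+2\phi\,\sym\big((\nabla u)^T\nabla\nu\big)+\mathcal{O}(\delta^3)\\
&=\frac12Q(\phi)
+\mathcal{O}\Big(\frac{\delta|\nabla\nu|}{\lambda}+\delta^3\Big),
\end{split}
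\end{equation*}
because $\nabla w=-\frac14(\nabla\phi\otimes\nabla\phi+\phi\nabla^2\phi)$.
The Leibniz rule gives $Q(fh)=f^2Q(h)+h^2Q(f)$, while
$Q(\sin t)=\lambda^2\eta\otimes\eta$. Therefore:
$$\frac12Q(\phi)=a^2\eta\otimes\eta+\frac{\sin^2t}{\lambda^2}\,Q(a),$$
and (\ref{C2}) follows.

\medskip

{\bf 3. (The frame)} As $G_{\tilde u}=G_u+\mathcal{O}(\delta)$, this matrix is
invertible and $|G_{\tilde u}^{-1}|+|T_{\tilde u}|\leq C$. We apply Lemma
\ref{lem_frame} to $v=\tilde u$ and $E$. By (\ref{grad}):
$$B=(\nabla\tilde u)^TE=\nabla\phi\otimes e_i+\mathcal{O}(\delta^2).$$
So the $i$-th column of $B$ is $\mathcal{O}(\delta)$, and the others are
$\mathcal{O}(\delta^2)$. By (\ref{gram}) we have
$\hat E^T\hat E=\Id_k+\mathcal{O}(\delta^2)$. Hence $(\tilde u,\tilde E)$ is a
framed immersion on $Z$, and
$\tilde E=E-T_{\tilde u}B+\mathcal{O}(\delta^2)$. This gives the remaining
bounds in (\ref{C1}).\qed

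\section{Appendix B: A proof of Theorem \ref{th_pre}}\label{sec_appB}

Let $\mathcal{V}$ be the set of maps $v$ such that $G_v<h$ in $\bar\omega$ and
$(v,E)$ is a framed immersion on $\bar\omega$ for some $E$. It contains
$x\mapsto(cx,0)$ for small $c>0$.

\medskip

{\bf 1. (The case of maps in $\mathcal{V}$)} We first prove the theorem with
$v\in\mathcal{V}$ in place of $u$. By a fine partition of unity, $h-G_v$ is
uniformly close to a finite combination of constant positive definite
matrices, with continuous nonnegative coefficients. Diagonalize these
matrices, and approximate the square roots of the resulting coefficients by
polynomials. This gives real polynomials $b_j$ and unit vectors $\zeta_j$
with:
$$\|h-G_v-D\|_0\leq\frac\tau2,\qquad\mbox{where }\;
D=\sum_{j=1}^Jb_j^2\,\zeta_j\otimes\zeta_j.$$
Fix $\gamma$ so that (\ref{H1}) holds on $\bar\omega$ for every framed
immersion whose metric lies between $\frac12G_v$ and $\frac32G_v+D$, and let
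$A$ be the corresponding constant. For a large integer $N$, set
$\delta=N^{-1/2}(1+\max_j\|b_j\|_0)\leq1/A$.

Starting from $v$ and its frame, we apply Lemma \ref{lem_step} $JN$ times on
$Z=\bar\omega$, with $i=1$, using each pair $(a,\eta)=(N^{-1/2}b_j,\zeta_j)$
exactly $N$ times. At each step we take $\lambda$ so large that (\ref{H2}) and
(\ref{H3}) hold, the map moves by at most $\tau/(JN)$, and the right hand
side of (\ref{C2}) is at most $2A\delta^3$. After any number of these steps,
the metric is the sum of $G_v$, a matrix between $0$ and $D$, and an error of
norm at most $2AJN\delta^3=\mathcal{O}(N^{-1/2})$. For large $N$ this bound is
below $\tau/2$, and below half of the least eigenvalue of $G_v$ on
$\bar\omega$. Thus (\ref{H1}) persists, and all the steps can be carried out.
The final map is within $\tau$ of $v$, and its metric is within $\tau$ of $h$.

\medskip

{\bf 2. (The general case)} By Step 1, it suffices to show that $u$ is a
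uniform limit of elements of $\mathcal{V}$. By Weierstrass approximation in
$\mathcal{C}^1$, we may assume that $u$ is a polynomial. Let $v\in\mathcal{V}$,
and let $\tau'>0$ be below the least eigenvalue of $h-G_u$ on $\bar\omega$.
Step 1 gives a framed immersion $(\tilde v,\tilde E)$ with
$\|\tilde v-v\|_0\leq\tau'$ and $\|h-G_{\tilde v}\|_0\leq\tau'$. We claim that
the midpoint $w=\frac12(u+\tilde v)$ belongs to $\mathcal{V}$.

By convexity, $G_w\leq\frac12(G_u+G_{\tilde v})<h$. Moreover
$G_u<G_{\tilde v}$, so on $\bar\omega$ and for every
$\xi\in\R^d\setminus\{0\}$:
$$2\big\langle(\nabla w)\xi,(\nabla\tilde v)\xi\big\rangle\geq
|(\nabla\tilde v)\xi|\,\big(|(\nabla\tilde v)\xi|-|(\nabla u)\xi|\big)>0.$$
Hence $w$ is an immersion, and none of its nonzero tangent vectors is normal
to $\tilde v$. The projection of $\tilde E$ onto the normal space of $w$
therefore has rank $k$ on $\bar\omega$, and Lemma \ref{lem_frame} provides a
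frame for $w$. This proves the claim.

Finally, $\|w-u\|_0\leq\frac12(\|v-u\|_0+\tau')$, where $v\in\mathcal{V}$ is
arbitrary and $\tau'$ is arbitrarily small. The distance from $u$ to
$\mathcal{V}$ is thus at most half of itself, so it is zero.\qed

\end{document}
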